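\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\BR}{\operatorname{br}}
\newcommand{\marg}{\operatorname{marg}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{A Short Proof of the Finite Representation\\ of Strategic Type Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gossner and Veiel show that the Strategic Type Space of a finite game consists of its interim correlated rationalizability hierarchies and is generated by a finite automaton. We give a short, self-contained proof. Finiteness follows from one identity, which says that taking best replies commutes with deleting rounds. The identity sorts the possible endings of a hierarchy into finitely many classes, and every continuation set is determined by its first label and a union of these classes. A separate induction realizes each hierarchy in a finite type space, without a compactness or limit argument.
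\end{abstract}

\section{Introduction}

In the model of \cite{harsanyi}, a type holds a belief about nature and about the types of the other players, and through it an infinite hierarchy of beliefs. The space of all such hierarchies \citep{mz} serves every game at once and is correspondingly large. To study rationalizability in one finite game, much less is needed. It is enough to know which actions a type retains after each round of elimination. This sequence of action sets is the type's interim correlated rationalizability (ICR) hierarchy.

\cite{gv} prove that ICR hierarchies form the smallest representation of information from which iterated best replies can be computed. They call it the Strategic Type Space (STS). Their main result is that the STS of every finite game is generated by a finite automaton, whose states are the sets of possible continuations of finite hierarchies. We prove these statements, in the same generality, by a shorter route.

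The idea is to summarize the end of a hierarchy instead of its beginning. Suppose we want to know whether a sequence $v$ of $n+1$ action sets can follow a given initial segment. Hierarchies decrease, so $v$ is pinned down by its values on a set $J$ of at most $2|A_i|$ rounds, where $A_i$ is the player's action set. Best replies are computed one round at a time, so the answer depends only on these values and on the patterns that order-$n$ hierarchies can display on $J$. These data range over a finite set that does not depend on $n$. Each initial segment therefore accepts a union of classes of one fixed finite partition, and there are only finitely many such unions.

The paper proceeds as follows. Section~\ref{sec:lit} compares the argument with earlier work, and Section~\ref{sec:not} fixes notation. Section~\ref{sec:sts} defines the STS, proves the commutation identity (Lemma~\ref{lem:restrict}), and identifies the STS with the space of ICR hierarchies. Section~\ref{sec:finite} proves finiteness, derives the automaton, and works out an example. Section~\ref{sec:dis} comments on scope and computation. The appendix proves the monotonicity properties and the identification of the STS.

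\section{Related Literature}\label{sec:lit}

\paragraph{Rationalizability and Strategic Types} ICR is due to \cite{dfm}, who build on \cite{bernheim} and \cite{pearce}. The definitions and the three theorems below are those of \cite{gv}, and theirs is the only proof we compare against. We keep two of its ingredients: a decreasing sequence is determined by the endpoints of its constant blocks (their Lemma A.5), and the values of hierarchies at selected rounds obey a recursion (their Lemma A.2). Our Lemma~\ref{lem:restrict} is a version of that recursion for finite sequences. Block endpoints are also used by \cite{gvdirect} to reduce obedience constraints under a common prior. The routine verifications of monotonicity, terminality, and the paths of the automaton follow \cite{gv}, and we include them so that nothing is assumed from that paper.

The difference lies in the two substantial steps. For finiteness, \cite{gv} add a limit round, prove a continuity lemma for it, factor their recursion along the gaps between selected rounds, classify integers by the powers of several operators, and show that prefixes with matching gap classes have the same continuations. That argument also relies on the fact that every infinite hierarchy is generated by a single belief. The proof of Theorem~\ref{thm:finite} below needs none of these steps.

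To generate an infinite hierarchy by a single belief, \cite{gv} replace opponents' continuations by maximal ones, which they control through compactness and Dickson's lemma. We keep the idea of enlarging continuations but draw them from one finite type space. That space comes from a decreasing iteration on collections of action sets, of the kind used by \cite{ctx} for their upper ICR collection.

\paragraph{Finite Automata} Counting the continuation sets of a language is the method of \cite{nerode}. That one may equally well classify endings, reading words from right to left, is the familiar invariance of regular languages under reversal \citep{rs}. Our contribution is the observation that, for ICR hierarchies, the classification of endings is immediate. The counting takes one line and is done directly.

\section{Preliminaries and Notation}\label{sec:not}

Fix finite nonempty sets $I$ of players, $K$ of states, and $A_i$ of actions, with payoffs $u_i\colon\prod_jA_j\times K\to\mathbb R$. Let $\cB_i$ be the set of nonempty subsets of $A_i$, and let $\N=\{0,1,\ldots\}$.

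For a family $X=(X_j)_j$ of measurable spaces, $X_{-i}=\prod_{j\neq i}X_j$ has the product $\sigma$-algebra. The set $\Delta_Y$ of probability measures on $Y$ has the $\sigma$-algebra generated by the maps $p\mapsto p(E)$. Given measurable maps $f_j\colon X_j\to Y_j$ and $p\in\Delta_{K\times X_{-i}}$, we write $f_*p$ for the law of $(k,(f_j(x_j))_{j\neq i})$ under $p$.

A \emph{word} of player $i$ is a finite or infinite sequence $x=(x_0,x_1,\ldots)$ of \emph{letters} in $\cB_i$. It is \emph{decreasing} if $x_{n+1}\subseteq x_n$ throughout. We write $x^m=(x_0,\ldots,x_m)$ for its order-$m$ prefix and $wv$ for the concatenation of $w$ and $v$. For a set $J$ of positions, $x|J$ is the word obtained by keeping the positions in $J$ and renumbering them from zero. Restriction applies to sets of words elementwise and to families of sets player by player. If $p$ is a belief about the state and the opponents' words, $\marg_{K,n}p\in\Delta_{K\times\cB_{-i}}$ is the law of the state and their letters at position $n$.

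\section{Strategic Type Spaces}\label{sec:sts}

We introduce best replies, then Strategic Quotients, and finally the space of hierarchies. Omitted proofs are in Appendix~\ref{app}.

\subsection{Interim Correlated Best Replies}

Let $p\in\Delta_{K\times\cB_{-i}}$. A distribution $q$ of $(k,b_{-i},a_{-i})$ is \emph{compatible} with $p$ if $(k,b_{-i})$ has law $p$ and $a_j\in b_j$ almost surely for all $j\neq i$. Let $\BR_i(p)\in\cB_i$ be the set of actions that maximize $\mathbb E_q[u_i(\cdot,a_{-i},k)]$ for some compatible $q$.

\begin{lemma}[Monotonicity of Best Replies]\label{lem:mono}
Let $f_j,g_j\colon X_j\to\cB_j$ be measurable maps with $f_j(x)\subseteq g_j(x)$ for all $j\neq i$ and $x\in X_j$. Then $\BR_i(f_*p)\subseteq\BR_i(g_*p)$ for every $p\in\Delta_{K\times X_{-i}}$.
\end{lemma}

For a belief $p$ about the state and opponents' words of a common length $\ell\leq\infty$, define the word
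\[
\beta_i(p)\coloneqq\bigl(A_i,\ \BR_i(\marg_{K,0}p),\ \BR_i(\marg_{K,1}p),\ \ldots\bigr),
\]
which has length $\ell+1$.

A \emph{Harsanyi type space} is a family of measurable spaces $T_i$ with measurable maps $\pi_i\colon T_i\to\Delta_{K\times T_{-i}}$. Its \emph{ICR hierarchies} are given by the maps $\rho_i\colon T_i\to\cB_i^\N$ satisfying
\begin{equation}\label{eq:icr}
\rho_i(t)=\beta_i\bigl(\rho_*\pi_i(t)\bigr)\qquad\text{for all }i\text{ and }t\in T_i.
\end{equation}
This is the usual recursion: it sets the letter at position $0$ equal to $A_i$ and computes position $n+1$ from position $n$. Since $\BR_i$ is measurable (Appendix~\ref{app:prelim}), equation \eqref{eq:icr} has exactly one measurable solution.

\subsection{Strategic Quotients}

\begin{definition}[Strategic Quotient]
A \emph{Strategic Quotient} $(Z,\alpha,d)$ consists of measurable spaces $Z_i$, measurable surjections $\alpha_i\colon\Delta_{K\times Z_{-i}}\to Z_i$, and measurable maps $d_i\colon Z_i\to\cB_i^\N$ such that:
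\begin{itemize}
\item[(i)] every Harsanyi type space admits measurable maps $\chi_i\colon T_i\to Z_i$ with $\chi_i(t)=\alpha_i(\chi_*\pi_i(t))$ for all $i$ and $t\in T_i$;
\item[(ii)] $d_i(\alpha_i(p))=\beta_i(d_*p)$ for all $i$ and $p\in\Delta_{K\times Z_{-i}}$.
\end{itemize}
\end{definition}

\cite{gv} state (ii) one order at a time, for a tower of maps $d_i^m\colon Z_i\to\cB_i^{m+1}$. Surjectivity of $\alpha_i$ makes these maps the prefixes of a single map $d_i$, so the two formulations agree.

\begin{definition}[Morphism and STS]
A \emph{morphism} from $(Z,\alpha,d)$ to $(Z',\alpha',d')$ is a family of measurable surjections $\zeta_i\colon Z_i\to Z_i'$ with $\zeta_i(\alpha_i(p))=\alpha_i'(\zeta_*p)$ for all $p$ and $d_i'\circ\zeta_i=d_i$. An \emph{STS} is a Strategic Quotient that receives exactly one morphism from each Strategic Quotient.
\end{definition}

\subsection{The Strategic Type Space}

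A \emph{family of length $\ell$}, where $1\leq\ell<\infty$, is a family $X$ of nonempty sets $X_i\subseteq\cB_i^\ell$. Taking best replies turns it into the family $G(X)$ of length $\ell+1$ given by
\[
G(X)_i\coloneqq\{\beta_i(p):p\in\Delta_{K\times X_{-i}}\}.
\]
The finite and the complete \emph{best-reply hierarchies} are defined by
\[
\cS_i^0\coloneqq\{(A_i)\},\qquad
\cS^m\coloneqq G^m(\cS^0),\qquad
\cS_i\coloneqq\{s\in\cB_i^\N:s^m\in\cS_i^m\text{ for all }m\}.
\]
The $\sigma$-algebra on $\cS_i$ is generated by the coordinates.

The next lemma is the identity on which finiteness rests. For a set $J$ of positions, let $J^{+m}\coloneqq\{0,\ldots,m-1\}\cup(m+J)$.

\begin{lemma}[Best Replies Commute with Restriction]\label{lem:restrict}
For every family $X$ of length $\ell$, every nonempty $J\subseteq\{0,\ldots,\ell-1\}$, and every $m\geq0$,
\[
G^m(X)\,|\,J^{+m}=G^m(X|J).
\]
\end{lemma}

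\begin{proof}
Let $r_j\colon X_j\to X_j|J$ be the restriction map. By the definition of $\beta_i$, we have $\beta_i(p)|J^{+1}=\beta_i(r_*p)$. The maps $r_j$ are surjections between finite sets, so $r_*p$ ranges over all beliefs on $K\times(X|J)_{-i}$. This proves the case $m=1$. The general case follows by iteration, since $(J^{+m})^{+1}=J^{+(m+1)}$.
\end{proof}

Taking $X=\cS^n$ and $J=\{0\}$ gives
\begin{equation}\label{eq:prefix}
\cS^{m+n}\,|\,\{0,\ldots,m\}=\cS^m.
\end{equation}
Thus prefixes of hierarchies are hierarchies. (\cite{gv} build this requirement into their definition of $\cS^m$, which therefore yields the same sets.) Also, every finite hierarchy extends by one letter, and hence extends to an element of $\cS_i$.

\begin{lemma}[Hierarchies Decrease]\label{lem:decr}
Every word in $\cS_i^m$, and hence in $\cS_i$, is decreasing.
\end{lemma}

The last two results of this section explain why $\cS$ is the object of interest. The proofs in Section~\ref{sec:finite} do not use them.

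\begin{lemma}[Realization in Finite Type Spaces]\label{lem:real}
The ICR hierarchy of any type of player $i$ in any Harsanyi type space belongs to $\cS_i$. Conversely, each element of $\cS_i$ is the ICR hierarchy of a type in a finite Harsanyi type space.
\end{lemma}

By taking a disjoint union of type spaces, one can realize any profile of hierarchies in a single space.

\begin{theorem}[Identification of the STS]\label{thm:sts}
The triple $(\cS,\beta,\id)$ is an STS, and any two STSs are related by a unique isomorphism. In particular, every $s\in\cS_i$ equals $\beta_i(p)$ for some $p\in\Delta_{K\times\cS_{-i}}$.
\end{theorem}

\section{Finite Representation of the STS}\label{sec:finite}

Write a finite hierarchy of player $i$ as $wb$, where $b$ is its last letter and $w$ may be empty. Its \emph{continuation set} is
\[
\cT_i(wb)\coloneqq\{x\in\cB_i^\N:x_0=b\text{ and }wx\in\cS_i\},
\]
which is nonempty by \eqref{eq:prefix}. Let $\Omega_i$ be the collection of all continuation sets of player $i$.

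\begin{theorem}[Finitely Many Continuation Sets]\label{thm:finite}
The collection $\Omega_i$ is finite for each player $i$.
\end{theorem}

\begin{proof}
For a finite word $w$, let $F(w)$ be the set of nonempty finite words $v$ such that $wv\in\bigcup_m\cS_i^m$. By \eqref{eq:prefix}, $\cT_i(wb)$ consists of the infinite words that start with $b$ and have all their prefixes in $F(w)$. It is therefore enough to show that there are finitely many sets $F(w)$. By Lemma~\ref{lem:decr}, these sets contain only decreasing words.

Let $v=(v_0,\ldots,v_n)$ be decreasing, and let $J=J(v)$ consist of the first and the last position of each letter that occurs in $v$. At most $|A_i|$ distinct letters occur, so $|J|\leq2|A_i|$. Hence the \emph{summary}
\[
\sigma(v)\coloneqq\bigl(v|J,\ \cS^n|J\bigr)
\]
takes only finitely many values as $n$ and $v$ vary: it consists of one word and one family, both of length at most $2|A_i|$.

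A decreasing word that has the same letter at two positions is constant between them. So $v$ is the only decreasing word of length $n+1$ that agrees with $v$ on $J$. Consequently, for every word $w$ of length $m$,
\begin{equation}\label{eq:key}
\begin{aligned}
v\in F(w)
&\iff w\,(v|J)\in\cS_i^{m+n}\,|\,J^{+m}\\
&\iff w\,(v|J)\in G^m(\cS^n|J)_i.
\end{aligned}
\end{equation}
The first equivalence holds because the words in $\cS_i^{m+n}$ are decreasing. The second is Lemma~\ref{lem:restrict} applied to $X=\cS^n$.

The last condition in \eqref{eq:key} depends on $v$ only through $\sigma(v)$. Thus each $F(w)$ is a union of level sets of $\sigma$, and there are finitely many such unions.
\end{proof}

\subsection{Automaton Representation}

The automaton of player $i$ has state set $\Omega_i$ and initial state $\cT_i((A_i))=\cS_i$. The \emph{label} of a state is the common first letter of its elements. A state $\omega'$ is a \emph{successor} of a state $\omega$ with label $b$ if $bx\in\omega$ for every $x\in\omega'$. Equivalently, $\omega'$ is contained in the image of $\omega$ under deletion of the first letter. A \emph{path} is an infinite sequence of states that starts at the initial state and moves to a successor at each step.

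\begin{theorem}[The Automaton Generates the STS]\label{thm:auto}
This automaton is finite, and the label sequences of its paths are exactly the elements of $\cS_i$.
\end{theorem}

\begin{proof}
Finiteness is Theorem~\ref{thm:finite}. For $s\in\cS_i$, the states $\cT_i(s^m)$, $m\geq0$, form a path with label sequence $s$. Conversely, let $(\omega^m)_m$ be a path with labels $(b_m)_m$. Fix $m$ and pick $x\in\omega^m$. Applying the successor condition $m$ times gives $b_0\cdots b_{m-1}x\in\omega^0=\cS_i$. Since $x_0=b_m$, we obtain $(b_0,\ldots,b_m)\in\cS_i^m$. This holds for every $m$, so $(b_m)_m\in\cS_i$.
\end{proof}

\subsection{Example}

Lemma~\ref{lem:restrict} also shortens calculations. Consider the asymmetric example of \cite{gv}, with two players and actions $a,b$. In state $k_G$, both players earn $1$ if their actions match and $0$ otherwise. In state $k_B$, player~1 earns $1$ from $b$, player~2 earns $1$ from $a$, and the other actions earn $0$. Write $a$, $b$, and $*$ for the letters $\{a\}$, $\{b\}$, and $\{a,b\}$. Then
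\[
\BR_1(p)=a\iff p(k_G,a)>\tfrac12,
\qquad
\BR_1(p)=b\iff p(k_B)+p(k_G,b)>\tfrac12,
\]
and the conditions for player~2 are obtained by exchanging $a$ and $b$.

Let $D^n=\cS^{n+1}|\{n,n+1\}$ record the feasible pairs of consecutive letters. Lemma~\ref{lem:restrict} gives $D^{n+1}=G(D^n)|\{1,2\}$, and therefore
\[
\begin{array}{c|l|l}
n&D_1^n&D_2^n\\\hline
0&{*}{*},\ {*}b&{*}{*},\ {*}a\\
1&{*}{*},\ {*}a,\ bb&{*}{*},\ {*}b,\ aa\\
2&{*}{*},\ {*}b,\ aa,\ bb&{*}{*},\ {*}a,\ aa,\ bb\\
3&{*}{*},\ {*}a,\ aa,\ bb&{*}{*},\ {*}b,\ aa,\ bb
\end{array}
\]
with $D^4=D^2$. Player~1 can thus switch from $*$ to $b$ at exactly the odd rounds, switch to $a$ at exactly the positive even rounds, or stay at $*$ forever. Her automaton has two alternating states labeled $*$ and two absorbing states, as \cite{gv} find by constructing an explicit type space.

\section{Discussion}\label{sec:dis}

\paragraph{Other best-reply rules} The proofs of Theorems~\ref{thm:finite} and~\ref{thm:auto} use the payoffs only through Lemma~\ref{lem:mono}. They apply unchanged to the hierarchies generated by any maps $\Delta_{K\times\cB_{-i}}\to\cB_i$ with that monotonicity property.

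\paragraph{Computation} Summaries can be updated without knowing $\cS$. A one-letter word $c$ has summary $(c,\cS^0)$. If $\sigma(v)=(y,Y)$ and $cv$ is decreasing, then $J(cv)\subseteq J(v)^{+1}$, and Lemma~\ref{lem:restrict} gives
\[
\sigma(cv)=\bigl((cy)|J',\ G(Y)|J'\bigr),\qquad J'=J(cy).
\]
By \eqref{eq:key} with $w$ empty, $v$ is a hierarchy if and only if $y\in Y_i$. The summaries are thus the states of an automaton that reads finite hierarchies backward. For rational payoffs, membership in $G(Y)_i$ is a first-order statement about real numbers and is decidable \citep{tarski}. This automaton can then be computed from the payoffs, although we make no claim of efficiency.

\appendix

\section{Proofs}\label{app}

\subsection{Preliminaries}\label{app:prelim}

For each action $a_i$, the pairs $(p,q)$ such that $q$ is compatible with $p$ and $a_i$ is optimal under $q$ form a closed subset of a product of two simplices. Its projection $\{p:a_i\in\BR_i(p)\}$ is closed. Hence $\BR_i$ is measurable, and so is $\beta_i$.

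\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Let $a_i$ be optimal under a distribution $q$ compatible with $f_*p$. Draw $(k,x_{-i})$ from $p$, and then draw $a_{-i}$ from the conditional law under $q$ given the state $k$ and the sets $(f_j(x_j))_{j\neq i}$. Almost surely $a_j\in f_j(x_j)\subseteq g_j(x_j)$, so the law of $(k,(g_j(x_j))_{j\neq i},a_{-i})$ is compatible with $g_*p$. It has the same marginal on $(k,a_{-i})$ as $q$, so $a_i$ remains optimal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decr}]
We use induction on $m$, the case $m=0$ being trivial. Let $x=\beta_i(p)$ with $p\in\Delta_{K\times\cS^m_{-i}}$. Then $x_1\subseteq A_i=x_0$. For $n<m$, the opponents' letters at position $n+1$ are contained in those at position $n$, so Lemma~\ref{lem:mono} gives $x_{n+2}\subseteq x_{n+1}$.
\end{proof}

\subsection{Strategic Type Spaces}

\begin{lemma}[Self-Generated Words Are Hierarchies]\label{lem:self}
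Let $f_i\colon Z_i\to\cB_i^\N$ be measurable maps. Suppose that, for all $i$ and $z\in Z_i$, there is $p\in\Delta_{K\times Z_{-i}}$ with $f_i(z)=\beta_i(f_*p)$. Then $f_i(Z_i)\subseteq\cS_i$ for all $i$.
\end{lemma}

\begin{proof}
Every $f_i(z)$ starts with $A_i$. If $f_j(z)^m\in\cS_j^m$ for all $j$ and $z\in Z_j$, then $f_i(z)^{m+1}\in G(\cS^m)_i=\cS_i^{m+1}$ for all $i$ and $z\in Z_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
The first assertion follows from \eqref{eq:icr} and Lemma~\ref{lem:self}. For the second, let $H_i\subseteq\cS_i$ be the set of ICR hierarchies of player $i$'s types in finite type spaces. If $p$ is a finitely supported belief on $K\times H_{-i}$, then $\beta_i(p)\in H_i$. Indeed, take a disjoint union of finite type spaces realizing the hierarchies that occur in the support of $p$. Add one type of player $i$ whose belief is $p$, with each hierarchy replaced by a type realizing it.

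\smallskip\noindent\emph{A finite type space.}
Let $C_i^n$ be the set of $b\in\cB_i$ such that $b\subseteq x_n$ for some $x\in\cS_i^n$. By \eqref{eq:prefix} and Lemma~\ref{lem:decr}, these finite sets decrease with $n$. Choose $M$ such that $C_i^{M+1}=C_i^M$ for all $i$, and call this set $C_i$.

For each $b\in C_i=C_i^{M+1}$, there is $p\in\Delta_{K\times\cS_{-i}^M}$ with $b\subseteq\BR_i(\marg_{K,M}p)$. Set $\pi_i(b)\coloneqq\marg_{K,M}p$, which is a belief on $K\times C_{-i}$. In the finite type space $(C,\pi)$,
\begin{equation}\label{eq:survive}
b\subseteq\rho_i(b)_n\qquad\text{for all }i,\ b\in C_i,\text{ and }n\geq0.
\end{equation}
This is clear for $n=0$. If it holds at $n$, Lemma~\ref{lem:mono} gives $b\subseteq\BR_i(\pi_i(b))\subseteq\rho_i(b)_{n+1}$.

\smallskip\noindent\emph{Preserving a prefix.}
We claim that, for all $m$, $i$, and $x\in\cS_i^{m+M}$, there is $h\in H_i$ with
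\begin{equation}\label{eq:graft}
h^m=x^m\qquad\text{and}\qquad h_n\supseteq x_{m+M}\quad\text{for all }n.
\end{equation}
For $m=0$, take $h=\rho_i(x_M)$ and use \eqref{eq:survive}. Suppose the claim holds at $m$, and let $\eta_j\colon\cS_j^{m+M}\to H_j$ select such an $h$ for each word. Given $x=\beta_i(p)$ with $p\in\Delta_{K\times\cS_{-i}^{m+M}}$, set $h\coloneqq\beta_i(\eta_*p)\in H_i$. The maps $\eta_j$ preserve order-$m$ prefixes, so $h^{m+1}=x^{m+1}$. Moreover, $h_0=A_i$, and Lemma~\ref{lem:mono} gives
\[
h_{n+1}=\BR_i(\marg_{K,n}\eta_*p)\supseteq\BR_i(\marg_{K,m+M}p)=x_{m+1+M}
\]
for every $n$. This proves the claim at $m+1$.

\smallskip\noindent\emph{Conclusion.}
Any $s\in\cS_i$ is decreasing, and hence constant from some position $m$ on. Apply \eqref{eq:graft} to $x=s^{m+M}$. Then $h^m=s^m$ and, for $n\geq m$,
\[
s_n=s_{m+M}\subseteq h_n\subseteq h_m=s_m=s_n.
\]
Thus $s=h\in H_i$.
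\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sts}]
For $p\in\Delta_{K\times\cS_{-i}}$, we have $\beta_i(p)^{m+1}\in G(\cS^m)_i$ for all $m$, so $\beta_i(p)\in\cS_i$. By Lemma~\ref{lem:real} and \eqref{eq:icr}, $\beta_i$ maps onto $\cS_i$ and condition (i) holds with $\chi=\rho$. Condition (ii) is trivial for $d=\id$. Hence $(\cS,\beta,\id)$ is a Strategic Quotient.

Let $(Z,\alpha,d)$ be any Strategic Quotient. A morphism $\zeta$ to $(\cS,\beta,\id)$ must equal $d$, so it remains to check that $d$ is a morphism. It is measurable, and (ii) is the required commutation. Since $\alpha_i$ is onto, Lemma~\ref{lem:self} gives $d_i(Z_i)\subseteq\cS_i$. For any Harsanyi type space, (i) and (ii) give
\[
d_i(\chi_i(t))=\beta_i\bigl((d\circ\chi)_*\pi_i(t)\bigr),
\]
so $d\circ\chi=\rho$ by the uniqueness of the solution to \eqref{eq:icr}. Lemma~\ref{lem:real} then shows that $d_i$ maps onto $\cS_i$.

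Finally, there is exactly one morphism in each direction between two STSs. Their compositions are the identities, because an STS has only one morphism to itself.
\end{proof}

\end{document}
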